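\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\qq}{/\!\!/}

\begin{document}

\title[A short proof of the Jordan-H\"older theorem]
{A short proof of the Jordan-H\"older theorem for finite dimensional
Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Natale's Jordan-H\"older theorem for finite
dimensional Hopf algebras over an arbitrary field. The only theorem it
quotes is the existence of a nonzero integral. Neither the Nichols-Zoeller
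theorem nor the theory of faithful (co)flatness is used, and the inductive
step is a single symmetric identity. The same tools give the
Jordan-H\"older theorem for lower and upper composition series, without
the butterfly lemma or the refinement theorem.
\end{abstract}

\maketitle

\section{Introduction}

A finite group that is not simple can be broken into a normal subgroup and
a quotient, and the process can be repeated until only simple groups are
left. By the Jordan-H\"older theorem, the simple groups so obtained do not
depend on the choices made along the way.

The same process makes sense for a finite dimensional Hopf algebra $H$
over a field $k$. A normal Hopf subalgebra $A$ of $H$, with augmentation
ideal $A^+$, has an associated quotient Hopf algebra
\[ H\qq A = H/HA^+, \]
and $H$ is called \emph{simple} if $k$ and $H$ are its only normal Hopf
subalgebras. Andruskiewitsch asked in \cite[Question 2.1]{A-about} for a
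Jordan-H\"older theorem in this setting. The appropriate definition is due
to Andruskiewitsch and M\"uller \cite[Definition 2.1]{AM}, and the theorem
to Natale \cite[Theorem 1.2]{N}.

\begin{definition}\label{def-cs}
If $H$ is simple, its only \emph{composition series} is the sequence with
the single term $H$. Otherwise, a \emph{composition series} of $H$ consists
of a composition series of $A$ followed by one of $H\qq A$, for some normal
Hopf subalgebra $k\subsetneq A\subsetneq H$. The terms of the sequence are
its \emph{factors}.
\end{definition}

\begin{theorem}\label{main}
Any two composition series of a finite dimensional Hopf algebra have the
same length and, up to a permutation and Hopf algebra isomorphisms, the
same factors.
\end{theorem}

The proof in \cite{N} rests on analogues of the three Noether isomorphism
theorems. These are derived from Takeuchi's theorems on faithful flatness
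and coflatness \cite{T}, whose hypotheses hold in the relevant cases by the
Nichols-Zoeller freeness theorem \cite{NZ}. The induction then has two
stages, one for nested normal Hopf subalgebras and one for maximal ones.
Counterparts for linearly reductive and locally compact quantum groups were
obtained by Chirvasitu, Hoche and Kasprzak \cite{CHK}. We know of no other
proof of Theorem \ref{main} in its full generality.

We simplify both parts of Natale's argument. First, freeness and
(co)flatness are replaced by one short computation with an integral (Lemma
\ref{sub}), applied to a Hopf algebra and to a dual Hopf algebra. Second,
we compare two \emph{arbitrary} normal Hopf subalgebras $A$ and $B$
directly. If $\pi_A$ and $\pi_B$ denote the quotient maps, then the rows of
the array
\begin{equation}\label{array}
\begin{array}{c|c}
A\cap B & \pi_B(A)\\[2pt] \hline
\rule{0pt}{12pt}\pi_A(B) & H/(HA^++HB^+)
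\end{array}
\end{equation}
decompose $A$ and $H\qq A$, while its columns decompose $B$ and $H\qq B$.
The theorem follows by counting factors in these two ways.

The statements in Section \ref{iso} are known, and Remark \ref{credit}
gives their sources; our point is how little is needed to prove them. The
array \eqref{array} is borrowed from group theory, where it is Schreier's
refinement of two series of length two.

Natale also proved a Jordan-H\"older theorem for lower and upper
composition series, by way of analogues of the Zassenhaus lemma and of the
Schreier refinement theorem \cite[Theorems 3.10, 5.8 and 5.9]{N}. We obtain
this result too by a direct induction.

Section \ref{prelim} fixes the notation. Section \ref{iso} contains the
computation with the integral and its consequences, and Theorem \ref{main}
is proved in Section \ref{comp}. Lower and upper series are treated in
Section \ref{lower}, on which nothing else depends.

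Throughout, $k$ is an arbitrary field and all Hopf algebras are finite
dimensional over $k$.

\section{Preliminaries}\label{prelim}

We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, $\epsilon$ and $\Ss$ for the
comultiplication, counit and antipode of a Hopf algebra $H$. For a subspace
$U$ we put $U^+=U\cap\ker\epsilon$, and we denote by $U^\perp$ its
annihilator in the dual space. The dual Hopf algebra $H^*$ has product
$(fg)(h)=f(h_{(1)})g(h_{(2)})$, unit $\epsilon$, comultiplication
$\Delta(f)(h\otimes h')=f(hh')$ and counit $f\mapsto f(1)$.

\subsection{Normal Hopf subalgebras}
A Hopf subalgebra $B\subseteq H$ is \emph{normal} if it is stable under
the adjoint actions $b\mapsto h_{(1)}b\Ss(h_{(2)})$ and
$b\mapsto \Ss(h_{(1)})bh_{(2)}$ of all $h\in H$. In that case $HB^+=B^+H$
is a Hopf ideal, and $\pi_B\colon H\to H\qq B$ denotes the quotient map.

Let $B$ be normal in $H$. Two facts are immediate from the definition. If
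$A$ is a Hopf subalgebra of $H$, then $A\cap B$ is a normal Hopf subalgebra
of $A$. If $A$ is also normal, then $\pi_A(B)$ is a normal Hopf subalgebra
of $H\qq A$, because $\pi_A$ is surjective. The ideal generated by
$\pi_A(B)^+$ is $\pi_A(HB^+)$, so that
\begin{equation}\label{double}
(H\qq A)\qq \pi_A(B)\cong H/(HA^++HB^+).
\end{equation}

\subsection{Integrals}\label{integrals}
The one theorem we quote is due to Larson and Sweedler \cite{LS} (see also
\cite[Theorem 2.1.3]{M}): \emph{every finite dimensional Hopf algebra $B$
has a nonzero left integral, that is, an element $\Lambda\neq0$ such that
$B^+\Lambda=0$.}

\section{Isomorphism theorems from integrals}\label{iso}

\begin{lemma}\label{sub}
If $B$ is a Hopf subalgebra of $H$, then
\[ B=\{h\in H:\ \Delta(h)-h\otimes 1\in H\otimes HB^+\}. \]
In particular, if $B$ is normal and $H\qq B=k$, then $B=H$.
\end{lemma}

\begin{proof}
Call the right hand side $C$. For $b\in B$ we have
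$\Delta(b)-b\otimes1\in B\otimes B^+$, so $B\subseteq C$. Let $\Lambda$ be
a nonzero left integral of $B$, and put
\[ V=\{f(\Lambda_{(1)})\Lambda_{(2)}:\ f\in H^*\}. \]
This is a subspace of $B$, and $\Delta(\Lambda)\in B\otimes V$.

Let $h\in C$. Since $HB^+\Lambda=0$, we have
$h_{(1)}\otimes h_{(2)}\Lambda=h\otimes\Lambda$. The map
$x\otimes y\mapsto \Ss(x)y_{(1)}\otimes y_{(2)}$ turns this equality into
\begin{equation}\label{slide}
\Lambda_{(1)}\otimes h\Lambda_{(2)}=\Ss(h)\Lambda_{(1)}\otimes\Lambda_{(2)}.
\end{equation}
Applying functionals to the first tensor factor, we see that
$hV\subseteq V$. Thus $CV\subseteq V$. Now choose $f\in H^*$ with
$f(\Lambda)=1$. Then
\[ 1=f(\Lambda_{(1)})\Ss(\Lambda_{(2)})\Lambda_{(3)}\in BV\subseteq CV
\subseteq V. \]
Therefore $C\subseteq CV\subseteq V\subseteq B$.

Finally, if $H\qq B=k$, then $HB^+=H^+$, and so $C=H$.
\end{proof}

The next lemma is the previous one read in the dual Hopf algebra.

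\begin{lemma}\label{quot}
Let $p\colon A\to Q$ be a Hopf algebra map, and let
\[ K=A^{\co p}=\{a\in A:\ a_{(1)}\otimes p(a_{(2)})=a\otimes 1\}. \]
Then $\ker p=AK^+$.
\end{lemma}

\begin{proof}
The subspace $R=(\ker p)^\perp=p^*(Q^*)$ is a Hopf subalgebra of $A^*$.
Pairing the equation that defines $K$ with $A^*\otimes Q^*$, we find that
$a\in K$ if and only if $(fr)(a)=f(a)r(1)$ for all $f\in A^*$ and $r\in R$.
In other words,
\begin{equation}\label{perp}
K^\perp=A^*R^+.
\end{equation}
Since $1\in K$, for every $f\in A^*$ we have
\begin{align*}
f\in (AK^+)^\perp
&\iff f(ax)=f(a)\epsilon(x)\quad\text{for all } a\in A,\ x\in K\\
&\iff \Delta(f)-f\otimes\epsilon\in A^*\otimes K^\perp=A^*\otimes A^*R^+\\
&\iff f\in R,
\end{align*}
where the last step is Lemma \ref{sub} for $R\subseteq A^*$. Hence $AK^+$
and $\ker p$ have the same annihilator, and they are equal.
\end{proof}

\begin{corollary}\label{second}
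Let $A$ and $B$ be Hopf subalgebras of $H$, with $B$ normal. Then the
kernel of $\pi_B|_A$ is $A(A\cap B)^+$, so that
$A\qq(A\cap B)\cong\pi_B(A)$ as Hopf algebras.
\end{corollary}

\begin{proof}
For $p=\pi_B|_A$, Lemma \ref{sub} gives
$A^{\co p}=A\cap H^{\co\pi_B}=A\cap B$. Apply Lemma \ref{quot}.
\end{proof}

\begin{remark}\label{credit}
Lemmas \ref{sub} and \ref{quot} are instances of Takeuchi's correspondence
\cite{T}; compare \cite[Theorems 3.1 and 3.2]{N}. Corollary \ref{second} is
a form of the second isomorphism theorem \cite[(3.3.8)]{A-notes},
\cite[Theorem 3.4]{N}. It is also known that Lemma \ref{sub} does not
require freeness: it can be deduced from the fact that $B$ is a Frobenius
algebra, and hence a direct summand of the $B$-module $H$, as in the proof
of \cite[Corollary 1.4]{S}. For $h\in B$, \eqref{slide} is a standard
identity for integrals \cite[Chapter 10]{R}; the proof above uses that its
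usual derivation works for all $h\in C$. Coideals generated by an integral,
such as $V$, are studied in \cite{K}.
\end{remark}

\section{Composition series}\label{comp}

If $k\subsetneq A\subsetneq H$ is a normal Hopf subalgebra, then the
dimensions of $A$ and $H\qq A$ lie strictly between $1$ and $\dim H$.
Indeed, $HA^+\neq0$, and $H\qq A\neq k$ by Lemma \ref{sub}. In particular,
composition series exist, by induction on the dimension.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\dim H$, and we may assume that $H$ is not simple. For
a Hopf algebra $X$ with $1<\dim X<\dim H$, let $c(X)$ be the multiset of
isomorphism classes of the factors of a composition series of $X$. By
induction, it depends only on the isomorphism class of $X$. Let $c(k)$ be
empty. Writing $+$ for the sum of multisets, we have
\begin{equation}\label{add}
c(X)=c(N)+c(X\qq N)
\end{equation}
whenever $\dim X<\dim H$ and $N$ is a normal Hopf subalgebra of $X$. This
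is trivial if $N=k$ or $N=X$, and otherwise it is Definition \ref{def-cs}.

Consider two composition series of $H$, obtained from normal Hopf
subalgebras $A$ and $B$ different from $k$ and $H$. Their multisets of
factors are $c(A)+c(H\qq A)$ and $c(B)+c(H\qq B)$. Apply \eqref{add} to
$A\cap B\subseteq A$ and to $\pi_A(B)\subseteq H\qq A$. By Corollary
\ref{second} and \eqref{double},
\begin{align*}
c(A)+c(H\qq A)={}& c(A\cap B)+c(\pi_B(A))\\
&+c(\pi_A(B))+c\bigl(H/(HA^++HB^+)\bigr).
\end{align*}
The right hand side is symmetric in $A$ and $B$, so it also equals
$c(B)+c(H\qq B)$.
\end{proof}

\section{Lower and upper composition series}\label{lower}

Call a Hopf subalgebra \emph{maximal normal} if it is maximal among the
proper normal Hopf subalgebras. As in \cite[Section 5]{N}, a \emph{lower
composition series} of $H$ is a chain
\[ k=H_n\subsetneq\dots\subsetneq H_1\subsetneq H_0=H \]
in which each $H_{i+1}$ is maximal normal in $H_i$. Such chains exist
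because $\dim H$ is finite. The \emph{factors} of the series are the Hopf
algebras $H_i\qq H_{i+1}$. They need not be simple \cite[Example 5.6]{N},
so their uniqueness is a separate statement from Theorem \ref{main}. The
following lemma lets us use the classical induction for groups all the
same.

\begin{lemma}\label{diamond}
Let $A\neq B$ be maximal normal in $H$. Then $A\cap B$ is maximal normal in
$A$, and $A\qq(A\cap B)\cong H\qq B$.
\end{lemma}

\begin{proof}
For any Hopf subalgebra $N\subseteq H$, the identity
$bx=x_{(1)}\bigl(\Ss(x_{(2)})bx_{(3)}\bigr)$ gives $BN\subseteq NB$, so
$NB$ is a Hopf subalgebra. Both adjoint actions make $H$ a module algebra.
Hence $AB$ is normal, and $AB=H$ by maximality. It follows that
$\pi_B(A)=H\qq B$, and Corollary \ref{second} gives the isomorphism.

We have $A\cap B\neq A$, since $A\not\subseteq B$. Let $N$ be a normal Hopf
subalgebra of $A$ with $A\cap B\subsetneq N$. The Hopf subalgebra $NB$ is
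stable under the adjoint actions of $A$, because $N$ and $B$ are, and under
those of $B$, because it contains $B$. So it is normal in $H=AB$. As it
contains $B$ strictly, $NB=H$. Thus $\pi_B(N)=\pi_B(A)$, and Corollary
\ref{second} yields
\[ A=N+A(A\cap B)^+\subseteq k+AN^+. \]
Hence $A\qq N=k$, and $N=A$ by Lemma \ref{sub}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.9]{N}}]\label{main-lower}
Any two lower composition series of $H$ have the same length and, up to a
permutation and Hopf algebra isomorphisms, the same factors.
\end{theorem}

\begin{proof}
We use induction on $\dim H$, the case $H=k$ being trivial. Let $A$ and $B$
be the terms just below $H$ in the two series. If $A=B$, apply the
inductive hypothesis to $A$. Otherwise, fix a lower composition series of
$A\cap B$. By Lemma \ref{diamond}, adjoining $A$ to it gives a lower
composition series of $A$. By the inductive hypothesis for $A$, the factors
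of the first series of $H$ are therefore those of the fixed series,
together with $H\qq B$ and $H\qq A$. This description is symmetric in $A$
and $B$.
\end{proof}

\begin{remark}
The upper composition series $H=Q_0\to Q_1\to\dots\to Q_n=k$ are the
transposes of the lower composition series of $H^*$; see
\cite[Remark 5.3]{N}. Their factors are the coinvariants of the maps
$Q_i\to Q_{i+1}$, which by \eqref{perp} are the Hopf algebras
$(Q_i^*\qq Q_{i+1}^*)^*$. So Theorem \ref{main-lower} for $H^*$ is the
Jordan-H\"older theorem for upper composition series of $H$.
\end{remark}

\end{document}
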